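# Rook polynomials, Cohen–Macaulayness and primality of polyomino ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The switching rook polynomial conjecture predicts the Hilbert series of the coordinate ring of a collection of cells $P$. We determine exactly when it holds: if and only if the ideal $I_P$ has height $|P|$, and if and only if the ring is Cohen–Macaulay. In particular it holds for all prime collections, which proves the conjecture of Qureshi, Rinaldo and Romeo for simple polyominoes. It fails for a thin polyomino with 15 cells. We also characterize combinatorially the prime collections of cells, disprove the zig-zag walk conjecture, and construct a polyomino ideal that is not radical.

## 1. Introduction

Let $K$ be a field and $P$ a finite nonempty set of *cells*, that is, closed unit lattice squares. Let $U\subset\mathbb R^2$ be their union and $V=U\cap\mathbb Z^2$. We call $P$ a *polyomino* if its cells are connected through common edges, *simple* if it has no holes, and *thin* if it contains no $2\times2$ block.

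An *inner rectangle* is a lattice rectangle $[i,i']\times[j,j']\subseteq U$ of positive area. Its *minor* is $x_{ij}x_{i'j'}-x_{ij'}x_{i'j}$. Qureshi [Q] introduced the ideal $I_P\subset S=K[x_v:v\in V]$ generated by these minors, and the ring $K[P]=S/I_P$. Write the Hilbert series of $K[P]$ as $h_P(t)/(1-t)^{\dim K[P]}$.

The *rows* and *columns* of $P$ are its maximal horizontal and vertical runs of cells. A *rook configuration* is a set of cells, no two in the same row or column. A *switch* moves two rooks from opposite corner cells of an inner rectangle to the other two corner cells. In the *switching rook polynomial* $\tilde r_P(t)$, the coefficient of $t^k$ counts configurations of $k$ rooks up to switches. Its degree is the *rook number* $r(P)$. For thin $P$ it is the ordinary rook polynomial.

### Previous results

The equality $h_P=\tilde r_P$ was conjectured by Rinaldo and Romeo for thin polyominoes [RR], and by Qureshi, Rinaldo and Romeo for simple polyominoes [QRR, Conjecture 3.2]. The conjecture was later extended to all polyominoes and all collections of cells [JN, NQR1].

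It was proved for simple thin polyominoes [RR], parallelogram polyominoes [QRR], frames [JN], closed paths [CNU, CJN], grid polyominoes [DN] and certain convex collections [NQR1]. Most recently, Wang and Guo [WG] proved it when the minors form a Gröbner basis for one of the two lexicographic orders of [Q, §4]. The formula $\operatorname{reg}K[P]=r(P)$ was first found for $L$-convex polyominoes [EHQR]. The case of general simple polyominoes remained open.

Herzog, Hibi and Moradi [HHM] showed that $\operatorname{ht}I_P\le|P|$, with equality when $I_P$ is unmixed. To my knowledge, no polyomino was known whose ideal has smaller height or is not radical; see the survey [NQ].

Simple polyominoes have prime ideals [HS, QSS]. Mascia, Rinaldo and Romeo conjectured that a polyomino ideal is prime exactly when the polyomino has no *zig-zag walk* [MRR, Conjecture 4.6]. This is known for at most 14 cells and for several families [MRR, WG, L].

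### New results

**Theorem A.** *For every collection of cells $P$, the following are equivalent.*

1. $\operatorname{ht}I_P=|P|$.
2. *$K[P]$ is Cohen–Macaulay.*
3. *$I_P$ is unmixed.*
4. $h_P(t)=\tilde r_P(t)$.

*When they hold, $\operatorname{reg}K[P]=r(P)$.*

**Corollary B.** *Suppose that $I_P$ is prime, for example that $P$ is a simple polyomino. Then $K[P]$ is Cohen–Macaulay, $h_P=\tilde r_P$ and $\operatorname{reg}K[P]=r(P)$. Moreover, $K[P]$ is Gorenstein if and only if $\tilde r_P$ is palindromic.*

The last sentence uses Stanley's theorem that a standard graded Cohen–Macaulay domain is Gorenstein exactly when its $h$-polynomial is palindromic [St]. The collections with palindromic $\tilde r_P$ are classified in [NQR2] as the "domino-stable" ones.

The conditions in Theorem A can be checked combinatorially. Call $\Sigma\subseteq V$ *closed* if, whenever it contains two opposite corners of an inner rectangle, it contains all four. A *$\Sigma$-cell* is an inner rectangle that meets $\Sigma$ in exactly its four corners. Put
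$$\delta(\Sigma)=|V\setminus\Sigma|+\#\{\Sigma\text{-cells}\},$$
so that $\delta(V)=|P|$.

**Theorem C.** *The height of $I_P$ is the minimum of $\delta(\Sigma)$ over all closed sets $\Sigma$. The following are equivalent.*

1. *$I_P$ is prime.*
2. *$\sqrt{I_P}$ is prime.*
3. *$\delta(\Sigma)>|P|$ for every closed $\Sigma\ne V$.*

In particular, primality does not depend on $K$, which answers a question in [HHM].

**Theorem D.** *Over every field:*

1. *There is a thin polyomino with 15 cells for which all conditions of Theorem A fail.*
2. *There is a polyomino with 25 cells that has no zig-zag walk and whose ideal is not prime.*
3. *There is a polyomino whose ideal is not radical.*

We do not decide whether $\operatorname{reg}K[P]=r(P)$ when $K[P]$ is not Cohen–Macaulay.

### Method

The key idea of [Q] is the parametrization $x_{ij}\mapsto s_it_j$. It turns each vertex into an edge of a bipartite graph, joining a vertical line to a horizontal line, and each minor into an exchange of endpoints. When $P$ has holes, this parametrization has too many relations.

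We replace each edge by a directed path, arranged so that two paths can meet only when their vertices lie in a common inner rectangle. This presents $K[P]$, prime or not, as one graded piece of $H_0$ of a Koszul complex. Other pieces of the same complex count rook configurations. Our treatment of this complex is an algebraic form of the Kempf–Lascoux–Weyman technique [W] on a tower of $\mathbb P^1$-bundles.

## 2. A parametrization by paths

### Strips

A *box* is a set $[i,i']\times[j,j']\subseteq U$ with integers $i\le i'$ and $j\le j'$. Its *range* is $[j,j']$ and its *thickness* is $j'-j$. A *strip* is a box that is maximal among the boxes of the same range. Every box $D$ lies in a unique strip $\overline D$ of the same range.

We use the following sets.

- $N$ is the set of strips of thickness at least 1.
- $N'$ is the set of strips of thickness at least 2.
- $\mathcal R=N\setminus N'$ is the set of strips of thickness 1. These are the rows of $P$.
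- $\mathcal C$ is the set of columns of $P$.
- $\mathcal L$ is the set of maximal vertical lattice segments in $U$.

The number of vertical unit edges in $U$ equals both $|V|-|\mathcal L|$ and $|P|+|\mathcal R|$. Hence
$$d:=|V|-|P|=|\mathcal L|+|\mathcal R|.\tag{1}$$

For $u=[i,i']\times[j,j']\in N$, define
$$u^+=\overline{[i,i']\times[j+1,j']},\qquad u^-=\overline{[i,i']\times[j,j'-1]}.$$
For $u\in N'$, put $u^0=(u^+)^-=(u^-)^+$.

For $u\in N$ and $*\in\{+,-,0\}$, let $m^*(u)$ be the number of strips $u_1$ with $u_1^*=u$. Let $\lambda(u)$ be the number of $\ell\in\mathcal L$ with $\overline\ell=u$. Let $\gamma(u)$ be the number of $c\in\mathcal C$ with $\overline c=u$.

**Lemma 2.1.** *For every $u\in N$,*
$$\lambda(u)+m^+(u)+m^-(u)-m^0(u)=1+\gamma(u).$$

*Proof.* Write $u=[i,i']\times[j,j']$, and regard $[i,i']$ as a path graph. Consider its subgraphs
$$X_+=\{x\in[i,i']:\{x\}\times[j-1,j']\subseteq U\},$$
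$$X_-=\{x\in[i,i']:\{x\}\times[j,j'+1]\subseteq U\}.$$
The graphs $X_+$, $X_-$ and $X_+\cap X_-$ have $m^+(u)$, $m^-(u)$ and $m^0(u)$ components, respectively. So $X_+\cup X_-$ has Euler characteristic $m^+(u)+m^-(u)-m^0(u)$. Exactly $\lambda(u)$ vertices and $\gamma(u)$ edges of $[i,i']$ do not belong to this union. The whole path has Euler characteristic 1, and the formula follows. ∎

### The Koszul complex

Let $Q$ be the acyclic directed graph whose nodes are the strips together with one extra node for each $\ell\in\mathcal L$. Its arrows are
$$y_\ell:\ell\to\overline\ell\quad(\ell\in\mathcal L),\qquad a_u:u\to u^+,\quad b_u:u\to u^-\quad(u\in N).$$
Let $T$ be the polynomial ring over $K$ on these arrows. Set
$$g_u=a_ub_{u^+}-b_ua_{u^-}\qquad(u\in N'),$$
and let $\mathfrak g\subset T$ be the ideal generated by the $g_u$. Let $F$ be the Koszul complex of the $g_u$ over $T$, with exterior generators $\theta_u\mapsto g_u$. We do not assume that the $g_u$ form a regular sequence.

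We use two gradings. The *degree* is 1 on each $y_\ell$ and 0 on $a_u,b_u,\theta_u$. The *weight* takes values in $\mathbb Z^N$, with standard basis $(e_u)$. With the convention $e_u=0$ for strips of thickness 0, it is given by
$$\operatorname{wt}a_u=e_u-e_{u^+},\quad \operatorname{wt}b_u=e_u-e_{u^-},\quad \operatorname{wt}\theta_u=e_u-e_{u^0},\quad \operatorname{wt}y_\ell=-e_{\overline\ell}.$$
The differential preserves both gradings. We write $M_{[w]}$ for the part of $M$ of weight $w$.

For $A\subseteq\mathcal C$ and $B\subseteq\mathcal R$, put
$$w(A,B)=\sum_{c\in A}e_{\overline c}-\sum_{\rho\in B}e_\rho .$$
Comparing coordinates and using Lemma 2.1 gives
$$\sum_{u\in N'}\operatorname{wt}\theta_u-\sum_{u\in N}(\operatorname{wt}a_u+\operatorname{wt}b_u)-\sum_{\ell\in\mathcal L}\operatorname{wt}y_\ell=w(\mathcal C,\mathcal R).\tag{2}$$

To identify $H_0(F)$ we recall a standard fact. Consider a finite acyclic directed graph with designated sources, which have no incoming arrows, and designated sinks, which have no outgoing arrows. A *route* is a directed path from a source to a sink. A *flow* assigns nonnegative integers to the arrows, with inflow equal to outflow at every node that is not a source or sink.

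**Lemma 2.2.** *Every flow is a sum of routes. Any directed path in its support is part of a route in some such decomposition. Any two decompositions are connected by operations that exchange the tails of two routes after a common node.*

*Proof.* A path in the support extends to a route in the support. Subtracting this route and inducting proves the first two claims.

For the third, fix a route $p$ in the first decomposition, and a route $q$ in the second with the same first arrow. Suppose that $p$ and $q$ first part at the node $u$. The next arrow of $p$ lies on another route $q'$ of the second decomposition. Exchanging the tails of $q$ and $q'$ at $u$ lengthens the initial segment that $q$ shares with $p$. After finitely many steps, $p$ occurs in both decompositions. Remove it and induct. ∎

In $Q$, the sources are the elements of $\mathcal L$, and the sinks are the strips of thickness 0. The *vertex of a route* is the point of $V$ at which its source meets its sink. For each $v\in V$ choose a route with vertex $v$, and let $\varphi(x_v)$ be the product of its arrows. This defines a degree-preserving homomorphism $\varphi:S\to T_{[0]}$. It makes each $F_{[w]}$ a complex of graded $S$-modules.

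**Proposition 2.3.**

(a) *The map $\varphi$ induces an isomorphism $K[P]\cong(T/\mathfrak g)_{[0]}=H_0(F_{[0]})$.*

(b) *Let $|A|=|B|$. The dimension of the degree-zero part of $H_0(F_{[w(A,B)]})$ is the number of switching classes of rook configurations with column set $A$ and row set $B$.*

(c) *Every $H_j(F_{[w]})$ is a finitely generated $S$-module annihilated by $I_P$.*

*Proof.* (a) Let $v=(i,j)$ lie on $\ell\in\mathcal L$. A route with vertex $v$ shrinks the range of $\ell$ to $\{j\}$, one unit at a time. When the range is $J$, the route is at the strip $\overline{\{i\}\times J}$. Therefore:

- a strip $u$ lies on some route with vertex $v$ if and only if $v\in u$;
- two routes with the same vertex differ only in the order of their $a$-steps and $b$-steps, so their monomials are congruent modulo $\mathfrak g$.

The monomials of $T_{[0]}$ are exactly the flows on $Q$. Decompose such a monomial into routes with vertices $v_1,\dots,v_k$, and let $\psi$ send it to $x_{v_1}\cdots x_{v_k}\in K[P]$.

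Suppose that routes with vertices $(i,j)$ and $(i',j')$ pass through a common strip. Then the two vertices span a box. Exchanging tails replaces them by $(i,j')$ and $(i',j)$, which does not change the product in $K[P]$. By Lemma 2.2, $\psi$ is well defined.

Now let $\mu$ be a monomial such that $\mu g_u$ has weight zero. Decompose $\mu a_ub_{u^+}$ so that one route contains $a_ub_{u^+}$. Replacing these two arrows by $b_ua_{u^-}$ does not change the vertex of that route. Hence $\psi$ vanishes on $\mathfrak g_{[0]}$.

Conversely, let $D$ be an inner rectangle. Choose routes through $\overline D$ for two opposite corners of $D$. Exchanging their tails gives routes for the other two corners. Thus $\varphi(I_P)\subseteq\mathfrak g$. The maps induced by $\varphi$ and $\psi$ are mutually inverse.

(b) For a monomial of $T$ of degree zero, the sum of the coordinates of its weight is the total exponent of the variables $a_\rho,b_\rho$ with $\rho\in\mathcal R$. So these variables do not occur in degree zero and weight $w(A,B)$.

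Consider the graph with nodes $A\sqcup N$ and arrows $c\to\overline c$ for $c\in A$ and $a_u,b_u$ for $u\in N'$. Take $A$ as its sources and $\mathcal R$ as its sinks. The monomials in question are the flows in which each $c\in A$ emits one unit, each row in $B$ receives one unit, and the other rows receive nothing.

A route now determines the cell at which its column meets its row. A decomposition of one of these flows therefore determines a rook configuration with column set $A$ and row set $B$, and every such configuration arises. A strip lies on some route for a given cell exactly when it contains that cell. Hence an exchange of tails is a switch, and every switch arises in this way.

As in (a), the relations $g_u$ reroute one path without changing its cell, and they identify any two routes for the same cell. So the classes of these monomials modulo $\mathfrak g$ form a basis indexed by the switching classes.

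(c) The module $M=H_j(F)$ is finitely generated over $T/\mathfrak g$. Every $(T/\mathfrak g)_{[0]}$-submodule $M'\subseteq M_{[w]}$ satisfies $(TM')_{[w]}=M'$. So $M_{[w]}$ is Noetherian over $(T/\mathfrak g)_{[0]}=K[P]$. ∎

## 3. Depth and acyclicity

In this section $w=w(A,B)$, for arbitrary $A\subseteq\mathcal C$ and $B\subseteq\mathcal R$.

Consider expressions
$$\mu=\prod_{u\in N}a_u^{\alpha_u}b_u^{\beta_u}\prod_{\ell\in\mathcal L}y_\ell^{n_\ell}\prod_{u\in N'}\theta_u^{\eta_u},$$
with $\alpha_u,\beta_u,n_\ell\in\mathbb Z$ and $\eta_u\in\{0,1\}$. Call $\mu$ *pure* if, for each $u\in N$, the exponents $\alpha_u,\beta_u$ are either both nonnegative or both negative. In the second case call $u$ *negative*.

**Lemma 3.1.** *Let $\mu$ be pure of weight $w$.*

(a) *If all $n_\ell\ge0$, then no $u\in N$ is negative.*

(b) *If all $n_\ell<0$, then every $u\in N$ is negative.*

*Proof.* (a) Suppose that $u$ is a negative strip of maximal thickness. All arrows entering $u$ have nonnegative exponents, and so do all the $\theta$'s. If $u\in N'$, this gives $w_u\le\alpha_u+\beta_u+\eta_u\le-1$. If $u\in\mathcal R$, it gives $w_u\le\alpha_u+\beta_u\le-2$. But $w_u\ge0$ on $N'$ and $w_u\ge-1$ on $\mathcal R$, a contradiction.

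(b) Replace the exponents $(\alpha,\beta,n,\eta)$ by $(-1-\alpha,\,-1-\beta,\,-1-n,\,1-\eta)$, coordinatewise. The new expression is pure, and its negative strips are those that were not negative before. By (2), its weight is
$$w(\mathcal C,\mathcal R)-w=w(\mathcal C\setminus A,\mathcal R\setminus B).$$
Now apply (a). ∎

We regard homological degree $j$ as cohomological degree $-j$. Let $\mathfrak m$ be the graded maximal ideal of $S$.

**Proposition 3.2.** *The local hypercohomology $H^i_{\mathfrak m}(F_{[w]})$ vanishes for $i<d$.*

*Proof.* Form the following bounded complexes of flat $T$-modules. Each tensor factor lies in cohomological degrees 0 and 1, and tensor products are over $T$:
$$\Gamma_x=\bigotimes_{v\in V}\big(T\to T[\varphi(x_v)^{-1}]\big),\qquad \Gamma_y=\bigotimes_{\ell\in\mathcal L}\big(T\to T[y_\ell^{-1}]\big),$$
$$C=\bigotimes_{u\in N}\big(T[a_u^{-1}]\oplus T[b_u^{-1}]\to T[(a_ub_u)^{-1}]\big).$$
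Then $H^i_{\mathfrak m}(F_{[w]})=H^i(\Gamma_x\otimes F)_{[w]}$.

*Step 1: inserting $C$.* By the Künneth formula, $H^*(C)$ has a basis consisting of the pure monomials in $a,b,y$ with all $n_\ell\ge0$. The cohomological degree of such a monomial is its number of negative strips. In particular $H^0(C)=T$.

Filter $F$ by homological degree. By Lemma 3.1(a), the natural map $F\to C\otimes F$ is a quasi-isomorphism in weight $w$ on each filtration quotient. It is therefore a quasi-isomorphism in weight $w$. Since the $\varphi(x_v)$ have weight zero,
$$H^i_{\mathfrak m}(F_{[w]})\cong H^i(\Gamma_x\otimes C\otimes F)_{[w]}.$$

*Step 2: replacing $\Gamma_x$ by $\Gamma_y$.* Each term of $C$ is a direct sum of localizations $T'$ of $T$ in which, for every $u\in N$, at least one of $a_u,b_u$ is a unit. So from each source $\ell$ there is a route all of whose arrows after $y_\ell$ are units of $T'$. If $v$ is its vertex, then $\varphi(x_v)$ is a unit multiple of $y_\ell$ in $T'/\mathfrak gT'$. Conversely, every $\varphi(x_v)$ is divisible by some $y_\ell$.

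Thus the $\varphi(x_v)$ and the $y_\ell$ generate the same ideal of $T'/\mathfrak gT'$. The homology of $T'\otimes F$ is a module over this ring. It follows that both natural maps
$$\Gamma_x\otimes T'\otimes F\longleftarrow\Gamma_x\otimes\Gamma_y\otimes T'\otimes F\longrightarrow\Gamma_y\otimes T'\otimes F$$
are quasi-isomorphisms. Since $C$ is bounded, the same holds with $C$ in place of $T'$. Hence
$$H^i_{\mathfrak m}(F_{[w]})\cong H^i(\Gamma_y\otimes C\otimes F)_{[w]}.$$

*Step 3: vanishing.* The cohomology of $\Gamma_y\otimes C$ has a basis consisting of the pure monomials in $a,b,y$ with all $n_\ell<0$. The cohomological degree of such a monomial is $|\mathcal L|$ plus its number of negative strips.

Filter $F$ as before. By Lemma 3.1(b), the $k$-th term of $F$ contributes to weight $w$ only in cohomological degree $|\mathcal L|+|N|-k$. Since $k\le|N'|$, this degree is at least $|\mathcal L|+|\mathcal R|=d$. ∎

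We use the acyclicity lemma of Peskine and Szpiro [PS] in the following form. Let $0\to G_p\to\dots\to G_0$ be a complex of finite free modules over a Noetherian local ring of depth at least $p$. If $H_j(G)$ has finite length for all $j>0$, then $H_j(G)=0$ for all $j>0$.

**Proposition 3.3.** *Suppose that $\operatorname{ht}I_P=|P|$. Then $H_j(F_{[w]})=0$ for $j>0$, and $H_0(F_{[w]})$ has projective dimension at most $|P|$ over $S$.*

*Proof.* We may assume that $F_{[w]}$ is not exact. By Proposition 2.3(c) and the regularity of $S$, it is quasi-isomorphic to a minimal graded complex
$$G:\quad 0\to G_p\to\dots\to G_0\to0$$
of finite free $S$-modules, with $G_p\ne0$.

The only nonzero local cohomology module of $S$ is $E=H^{|V|}_{\mathfrak m}(S)$. Therefore
$$H^{|V|-p}_{\mathfrak m}(G)=\ker(G_p\otimes E\to G_{p-1}\otimes E).$$
By minimality this kernel contains the socle of $G_p\otimes E$, so it is nonzero. Proposition 3.2 now gives $p\le|V|-d=|P|$.

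Suppose that $\bigoplus_{j>0}H_j(G)\neq0$, and let $\mathfrak p$ be a minimal prime of its support. By Proposition 2.3(c), $\mathfrak p\supseteq I_P$. Hence $\operatorname{depth}S_{\mathfrak p}\ge|P|\ge p$. The acyclicity lemma, applied to $G_{\mathfrak p}$, gives a contradiction. So $G$ is a free resolution of $H_0(F_{[w]})$. ∎

## 4. An identity of Euler characteristics

Let $\chi(w,n)$ be the Euler characteristic of the part of $F$ of weight $w$ and degree $n$. This part is finite-dimensional, because the linear functional sending $e_u$ to the thickness of $u$ is positive on the weights of all $a_u$ and $b_u$.

**Proposition 4.1.** *For every collection of cells $P$,*
$$\sum_{n\ge0}\chi(0,n)\,t^n=\frac1{(1-t)^d}\sum_{\substack{A\subseteq\mathcal C,\ B\subseteq\mathcal R\\|A|=|B|}}\chi\big(w(A,B),0\big)\,t^{|A|}.$$

*Proof.* Introduce a complex variable $z_u$ for each $u\in N$, and put $z_u=1$ for strips of thickness 0. Define
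$$\Psi(z)=\frac{\prod_{u\in N'}(z_u-z_{u^0})}{\prod_{u\in N}(z_u-z_{u^+})(z_u-z_{u^-})}.$$
Then
$$\Psi(z)\prod_{\rho\in\mathcal R}z_\rho\prod_{u\in N}z_u=\frac{\prod_{u\in N'}(1-z_{u^0}/z_u)}{\prod_{u\in N}(1-z_{u^+}/z_u)(1-z_{u^-}/z_u)}.\tag{3}$$
Multiply the right side by $\prod_\ell(1-tz_{\overline\ell})^{-1}$ and expand in geometric series. The result is $\sum_{w,n}\chi(w,n)z^{-w}t^n$.

If $u\in N$ has thickness $k$, let $z_u$ run over the circle $|z_u|=3k$. For small $|t|$ the expansion converges uniformly on this torus. Taking the constant term in $z$ gives
$$\sum_n\chi(0,n)t^n=\oint\Psi(z)\,\frac{\prod_{\rho\in\mathcal R}z_\rho}{\prod_{\ell\in\mathcal L}(1-tz_{\overline\ell})}\,\prod_{u\in N}\frac{dz_u}{2\pi i}.\tag{4}$$

Make the same Möbius substitution in every variable:
$$z=\frac{1+\zeta}{1+t\zeta},\qquad\text{that is,}\qquad\zeta=\frac{z-1}{1-tz}.$$
Strips of thickness 0 now have $\zeta_u=0$. We have
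$$z-z'=\frac{(1-t)(\zeta-\zeta')}{(1+t\zeta)(1+t\zeta')},\qquad 1-tz=\frac{1-t}{1+t\zeta},\qquad dz=\frac{(1-t)\,d\zeta}{(1+t\zeta)^2}.$$

In the transformed integral, the exponent of $1-t$ is
$$|N'|-2|N|-|\mathcal L|+|N|=-d,$$
by (1). For $u\in N$, the exponent of $1+t\zeta_u$ is the sum of the following contributions:

- $\lambda(u)$, from the factors $1-tz_{\overline\ell}$;
- $2+m^+(u)+m^-(u)$, from the denominator of $\Psi$;
- $-1-m^0(u)$, from the numerator of $\Psi$ together with $\prod_\rho z_\rho$;
- $-2$, from $dz_u$.

By Lemma 2.1 this sum is $\gamma(u)$. So (4) equals
$$\frac1{(1-t)^d}\oint\Psi(\zeta)\prod_{c\in\mathcal C}(1+t\zeta_{\overline c})\prod_{\rho\in\mathcal R}(1+\zeta_\rho)\prod_{u\in N}\frac{d\zeta_u}{2\pi i}.\tag{5}$$

For small $|t|$ and $u\in N$ of thickness $k$, the contour of $\zeta_u$ winds once around 0 and lies in the annulus $3k-\frac32<|\zeta_u|<3k+\frac32$. We may therefore expand (3), with $\zeta$ in place of $z$, and integrate term by term.

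Since $\zeta_u=0$ in thickness 0, this expansion omits exactly the monomials containing some $a_u$, $b_u$ or $\theta_u$ for which $u^+$, $u^-$ or $u^0$, respectively, has thickness 0. The weights of these generators have coordinate sum 1, while those of the other $a_u,b_u,\theta_u$ have coordinate sum 0. So the expansion is
$$\sum_{w:\ \sum_uw_u=0}\chi(w,0)\,\zeta^{-w}.$$
The integral in (5) is the constant term of the product of this series with
$$\prod_{c\in\mathcal C}(1+t\zeta_{\overline c})\prod_{\rho\in\mathcal R}(1+\zeta_\rho^{-1})=\sum_{A,B}t^{|A|}\zeta^{w(A,B)}.$$
The coordinate sum of $w(A,B)$ is $|A|-|B|$, and the proposition follows. ∎

## 5. Proofs of Theorems A and C

We use Qureshi's lattice ideal $L_P=I_P:(\prod_vx_v)^\infty$, which is prime of height $|P|$ [Q, §3]. Indeed, once all variables are inverted, the minors of the single cells generate $I_P$. They recursively express the $|P|$ variables at lower left corners of cells as Laurent monomials in the remaining variables. In particular, $L_P$ is a minimal prime of $I_P$ and contains no variable.

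**Proof of Theorem A.** Assume (1). By Propositions 2.3(a) and 3.3,
$$\operatorname{pd}_SK[P]\le|P|=\operatorname{ht}I_P.$$
So $K[P]$ is Cohen–Macaulay of dimension $d$, which is (2).

By Proposition 3.3, every Euler characteristic in Proposition 4.1 is the dimension of the corresponding part of $H_0(F)$. Switches preserve the row set and the column set of a configuration. By Proposition 2.3(a) and (b), the identity therefore says that $K[P]$ has Hilbert series $\tilde r_P(t)/(1-t)^d$. This is (4). The regularity of a Cohen–Macaulay standard graded algebra is the degree of its $h$-polynomial, so $\operatorname{reg}K[P]=r(P)$.

The implication (2)⇒(3) is standard. The implication (3)⇒(1) holds because $L_P$ is a minimal prime of height $|P|$.

Finally, $I_P$ contains no linear form, so the coefficient of $t$ in $h_P$ is $|V|-\dim K[P]=\operatorname{ht}I_P$. The coefficient of $t$ in $\tilde r_P$ is $|P|$. Hence (4)⇒(1). ∎

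Corollary B follows, since prime ideals are unmixed.

**Proof of Theorem C.** We stratify the zero set of $I_P$ over $\overline K$ by support, as is usual for binomial ideals [ES, CNV]. The support of any zero is a closed set. For a closed set $\Sigma$, the zeros with support $\Sigma$ form the subgroup of $(\overline K^{\,*})^\Sigma$ cut out by the characters
$$x_{ij}\,x_{i'j'}\,x_{ij'}^{-1}\,x_{i'j}^{-1}$$
of the inner rectangles with all four corners in $\Sigma$.

A set is closed exactly when it meets every inner rectangle in a Cartesian product. So an inner rectangle with all corners in $\Sigma$ is tiled by $\Sigma$-cells, and its character is the product of theirs.

A $\Sigma$-cell is determined by its lower left corner, since the two adjacent corners are the next points of $\Sigma$ to the right and above. Ordering the vertices lexicographically, we see that the characters of the $\Sigma$-cells are independent. Hence the stratum has codimension $\delta(\Sigma)$ in $\overline K^{\,V}$. This proves the height formula.

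Clearly (1)⇒(2). If (2) holds, then $\sqrt{I_P}=L_P$, so every ideal $I_P+(x_v)$ has height greater than $|P|$. By the stratification, this last property is equivalent to (3).

If (3) holds, then $\operatorname{ht}I_P=|P|$. By Theorem A, every associated prime of $I_P$ has height $|P|$. By (3), none of them contains a variable. Thus $\prod_vx_v$ is a nonzerodivisor on $K[P]$, and $I_P=L_P$ is prime. ∎

## 6. Proof of Theorem D

In the pictures, `#` marks a cell. The lower left corner of the picture is $(0,0)$ for $P_1$ and $P_3$, and $(-1,-1)$ for $P_2$.

```
    P1               P2               P3

                . # # # # # .
 . . # # .      . # # . # # .
 . # # . #      # . # # . # #      . # . # .
 # # . # #      # . . . . . #      # . # . #
 # . # # .      # # . . . # #      # # . # #
 # # # . .      . # # # # # .      . # # # .
```

To check that a set is closed, it suffices to check that it meets each maximal inner rectangle in a Cartesian product.

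### 6.1. The rook conjecture fails for $P_1$

The polyomino $P_1$ is thin and has 15 cells. Up to the symmetry $(i,j)\mapsto(j,i)$, its maximal inner rectangles are
$$[0,1]\times[0,3],\quad[0,2]\times[2,3],\quad[1,2]\times[2,4],$$
$$[1,3]\times[3,4],\quad[2,3]\times[3,5],\quad[2,4]\times[4,5].$$

Let $\Sigma=V\setminus\{2,3,4\}^2$. It contains all lattice points of the first rectangle and meets the second in $\{0,1\}\times\{2,3\}$. It meets each of the other four in the lattice points of a single side. So $\Sigma$ is closed.

The $\Sigma$-cells are the five cells in the leftmost column and the bottom row. By Theorem C,
$$\operatorname{ht}I_{P_1}\le\delta(\Sigma)=9+5<15.$$
Hence all conditions of Theorem A fail. This disproves the conjectures of [RR], [JN] and [NQR1].

*Remark.* Deleting those five cells leaves a collection of 10 cells whose ideal is contained in the ideal of the nine variables $x_{ij}$ with $2\le i,j\le4$. This size appears to fall within the computer check reported in [NQR1], so we stress that the containment can be read off from the list of rectangles above.

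### 6.2. The zig-zag walk conjecture fails for $P_2$

The polyomino $P_2$ has 25 cells. Let $D=[0,5]\times[0,3]$ and $J=[0,5]\times[4,5]$. Obtain $\Sigma$ from $V$ by removing the 16 lattice points of $\partial D$ and the points $(1,1),(4,1),(4,2)$.

The set $\Sigma$ meets the maximal inner rectangle $[1,2]\times[2,5]$ in $\{1,2\}\times\{2,4,5\}$. It meets every other maximal inner rectangle either in that rectangle's lattice points lying in $J$, or in the lattice points of a single side. So $\Sigma$ is closed.

The $\Sigma$-cells are the five cells of $J$ and the rectangle $[1,2]\times[2,4]$. Thus $\delta(\Sigma)=19+6=25$, and $I_{P_2}$ is not prime by Theorem C.

A *zig-zag walk* [MRR] is a cyclic sequence of distinct inner rectangles $I_1,\dots,I_m$ with the following properties.

- Each $I_k$ has adjacent corners $v_k$ and $v_{k+1}$, and $I_k\cap I_{k+1}=\{v_{k+1}\}$.
- If $z_k$ denotes the corner of $I_k$ opposite to $v_k$, then for $k\ne l$ no inner rectangle contains both $z_k$ and $z_l$.

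Suppose that $P_2$ has such a walk. The rectangles $I_{k-1}$ and $I_k$ occupy opposite quadrants at $v_k$. This has three consequences.

(i) Two diagonally opposite cells at $v_k$ belong to $P_2$.

(ii) The closed path $v_1v_2\cdots v_mv_1$ never reverses direction.

(iii) At a right-angle turn of this path, neither rectangle occupies the quadrant between the two legs.

The rectangle $[0,5]\times[1,2]$ contains no cell of $P_2$, so (i) excludes the interior points of $D$. It also excludes the points on the outer frame of the picture. Hence each $v_k$ lies on $\partial D$ or on the line $y=4$. Note also that every vertex with $y\ge4$ lies in the inner rectangle $J$.

Suppose that the path visits the line $y=4$. By (ii) it is not contained in that line, so some step $v_kv_{k+1}$ rises to it. Then $z_k$ lies on the line and $I_{k+1}$ lies above it. So $z_k,z_{k+1}\in J$, a contradiction.

Thus all $v_k$ lie on $\partial D$. No horizontal or vertical lattice segment in $U$ crosses the interior of $D$ from side to side. So the path stays on $\partial D$, and by (ii) it runs all the way around. In particular, it turns at $(0,3)$ and at $(5,3)$.

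By (iii), the rectangles of the horizontal steps at these two points lie above the line $y=3$. They are distinct, because the cell $[2,3]\times[3,4]$ is missing. Their corners $z_k$ and $z_l$ both lie in $J$, a contradiction. So $P_2$ has no zig-zag walk.

### 6.3. A polyomino ideal that is not radical

First consider the collection $P_3$. Invert the 14 variables on the boundary of $[0,5]\times[0,4]$, and let $\Lambda$ be the Laurent polynomial ring in these variables. Put $s=x_{11}/x_{10}$.

The minors other than that of the central cell $[2,3]\times[2,3]$ imply
$$x_{i1}=s\,x_{i0}\qquad(1\le i\le4),$$
$$x_{12}=x_{11}\frac{x_{02}}{x_{01}},\quad x_{22}=x_{21}\frac{x_{02}}{x_{01}},\quad x_{13}=x_{11}\frac{x_{03}}{x_{01}},\quad x_{23}=x_{13}\frac{x_{24}}{x_{14}},$$
together with the images of the last four equations under $(i,j)\mapsto(5-i,j)$. Conversely, these substitutions make all those minors vanish.

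The remaining minor $x_{22}x_{33}-x_{23}x_{32}$ becomes $qs^2$, where $q\in\Lambda$ is a difference of two Laurent monomials. Only the first of them involves $x_{34}$, so $q\ne0$. The localized ring is therefore $\Lambda[s]/(qs^2)$, in which $qs$ is a nonzero nilpotent. Hence $K[P_3]$ is not reduced.

To obtain a polyomino $P_4$, start with all cells of $[0,11]\times[0,9]$. For each of the eight cells $[i,i+1]\times[j,j+1]$ marked by a dot in the picture of $P_3$, remove the cell $[2i+1,2i+2]\times[2j+1,2j+2]$. The removed cells are pairwise disjoint and interior, so $P_4$ is a polyomino.

A lattice rectangle is inner in $P_3$ if and only if its dilation by 2 is inner in $P_4$. So $x_v\mapsto x_{2v}$ defines a homomorphism $K[P_3]\to K[P_4]$.

This homomorphism has a left inverse. Send $x_{2v}$ to $x_v$ for each vertex $v$ of $P_3$, and send all other variables to 0. If an inner rectangle of $P_4$ has an odd corner coordinate, both terms of its minor map to 0. Otherwise its minor maps to a minor of $P_3$.

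Thus $K[P_3]$ embeds in $K[P_4]$, and $I_{P_4}$ is not radical. This completes the proof of Theorem D. ∎

## References

[CJN] C. Cisto, R. Jahangir, F. Navarra, *On Cohen–Macaulay non-prime collections of cells*, arXiv:2401.09152.

[CNU] C. Cisto, F. Navarra, R. Utano, *Hilbert–Poincaré series and Gorenstein property for some non-simple polyominoes*, Bull. Iranian Math. Soc. 49 (2023), Article 22.

[CNV] C. Cisto, F. Navarra, D. Veer, *Polyocollection ideals and primary decomposition of polyomino ideals*, J. Algebra 641 (2024), 498–529.

[DN] R. Dinu, F. Navarra, *On the rook polynomial of grid polyominoes*, arXiv:2309.01818.

[EHQR] V. Ene, J. Herzog, A. A. Qureshi, F. Romeo, *Regularity and the Gorenstein property of L-convex polyominoes*, Electron. J. Combin. 28 (2021), P1.50.

[ES] D. Eisenbud, B. Sturmfels, *Binomial ideals*, Duke Math. J. 84 (1996), 1–45.

[HHM] J. Herzog, T. Hibi, S. Moradi, *Binomial ideals attached to finite collections of cells*, arXiv:2205.06715.

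[HS] J. Herzog, S. Saeedi Madani, *The coordinate ring of a simple polyomino*, Illinois J. Math. 58 (2014).

[JN] R. Jahangir, F. Navarra, *Shellable simplicial complex and switching rook polynomial of frame polyominoes*, arXiv:2306.11467.

[L] N. Larney, *Primality of dilated closed path polyominoes*, arXiv:2609.30086.

[MRR] C. Mascia, G. Rinaldo, F. Romeo, *Primality of multiply connected polyominoes*, Illinois J. Math. 64 (2020).

[NQ] F. Navarra, A. A. Qureshi, *Recent advances in the theory of polyomino ideals*, arXiv:2511.22778.

[NQR1] F. Navarra, A. A. Qureshi, G. Rinaldo, *Switching rook polynomial of collections of cells*, arXiv:2511.22346.

[NQR2] F. Navarra, A. A. Qureshi, G. Rinaldo, *Palindromic switching rook polynomials and domino-stable collections of cells*, arXiv:2511.13982.

[PS] C. Peskine, L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973), 47–119.

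[Q] A. A. Qureshi, *Ideals generated by 2-minors, collections of cells and stack polyominoes*, J. Algebra 357 (2012), 279–303; arXiv:1203.0407.

[QRR] A. A. Qureshi, G. Rinaldo, F. Romeo, *Hilbert series of parallelogram polyominoes*, Res. Math. Sci. 9 (2022), Article 28.

[QSS] A. A. Qureshi, T. Shibuta, A. Shikama, *Simple polyominoes are prime*, J. Commut. Algebra 9 (2017).

[RR] G. Rinaldo, F. Romeo, *Hilbert series of simple thin polyominoes*, J. Algebraic Combin. 54 (2021), 607–624.

[St] R. P. Stanley, *Hilbert functions of graded algebras*, Adv. Math. 28 (1978), 57–83.

[W] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge University Press, 2003.

[WG] H. Wang, J. Guo, *A class of polyocollection ideals with quadratic Gröbner bases*, arXiv:2607.22108.
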